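\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\DeclareMathOperator{\cav}{cav}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{\bf Staged Information Design in Cheap Talk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A sender publicly commits to an experiment whose results reach him privately in stages, and he sends a cheap-talk message after each stage. For any finite state space and any state-dependent preferences, we show that staging makes it enough to deter \emph{random} lies. A recommendation policy that the receiver is robustly willing to follow can be approximated by an exact equilibrium whenever an independently drawn recommendation is rarely tempting. When the sender advises on many independent issues, this gives a complete characterization for generic payoffs. Two rounds attain, in the limit, every obedient outcome that the sender weakly prefers to the product of its marginals, and no number of rounds attains anything else. His problem becomes Bayesian persuasion with one extra linear constraint, and is solved by concavifying his payoff at exaggerated beliefs. If the constraint is slack, the cost of being free to lie vanishes exponentially in the number of issues. One round is in general not enough, however many issues there are.

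\medskip
\noindent\textit{Keywords}: commitment, random lies, linked decisions, concave envelope, marginal incentives

\medskip
\noindent\textit{JEL Classification}: D82, D83
\end{abstract}

\section{Introduction}

Bayesian persuasion \citep{KG} asks two things of a sender. He must decide publicly what evidence will be gathered, and he must pass that evidence on whatever it says. The first requirement is often met: a laboratory can register its protocol, and a rating agency can publish its methods. The second is harder to meet, because outsiders seldom see the raw results. \citet{LS} keep the first commitment and drop the second, so that the report is cheap talk in the sense of \citet{CS}. They compute the optimal experiment when there are two states. The general question behind their analysis is which outcomes of persuasion survive when the sender controls his own information but can lie about it.

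We answer this question for a sender who advises on many issues and who controls \emph{when} he learns as well as what he learns. We change one rule of Lyu and Suen's game. The results reach the sender in stages, and he sends a message after each stage. Blinded studies work in this way: the analyst files a report on coded data before being told the code. The experiment is fixed at the outset and does not react to messages. The receiver has no commitment power and no information of her own. There are no transfers, audits or mediators.

One deviation is available under every design. The sender can ignore his results and report those of a simulated experiment. We call this a \emph{random lie}. It preserves the distribution of the receiver's action and makes the action independent of the state. Our main finding is that in large problems this is the only deviation that matters.

Section~\ref{s:random} establishes the underlying principle in an arbitrary finite game. If a random lie rarely comes close to the payoff from the truth, a staged experiment deters all lies (Theorem~\ref{t:main}). The required rarity does not depend on the numbers of states and actions. The size of the game affects only the number of rounds, through an iterated logarithm.

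Section~\ref{s:optimal} applies the principle to many independent issues. Two rounds then suffice. For generic payoffs, the limit set of equilibrium outcomes is described by the receiver's obedience constraints and a single linear inequality, which says that the random lie does not pay on average (Theorem~\ref{t:many}). The sender's optimal design therefore solves a linear program for any number of states. His value is the concave envelope of an indirect utility in which each posterior is pushed away from the prior by a common factor. He obtains the full-commitment payoff if and only if some optimal persuasion policy satisfies the inequality.

Section~\ref{s:positive} gives conditions for information transmission that are necessary and sufficient for generic payoffs. With two states they reduce to a comparison of Lyu and Suen's marginal incentives. Section~\ref{s:compare} shows that neither the second round nor the multiplicity of issues can be dropped.

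\medskip
\textbf{\emph{Related literature.}}
Cheap talk after a single public experiment is studied by \citet{Iv10}, \citet{LS} and \citet{KL}. For state-independent preferences, \citet{LR} characterize the sender's best cheap-talk payoff by a quasiconcave envelope. For general preferences and an informed sender, \citet{BTXZ} show that this payoff is NP-hard to approximate.

The benchmark for our characterization is the literature on linked decisions \citep{JS,CH,MMY,RSV}. Quotas on messages remove the deviations that change message frequencies. They leave the deviations that permute messages across issues, so an outcome must be cyclically monotone. \citet{BK} prove that, for an informed agent, no linking mechanism can implement more in the limit, even with transfers. \citet{LL} derive cyclical monotonicity for a persuader whose message distribution is observable, and \citet{Jain} gives their model a foundation in dynamic cheap talk. Cyclical monotonicity requires that no coupling of states and actions with the given marginals be profitable. With staged information, only the independent coupling needs to be checked.

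The closest work on staged learning is by \citet{Iv15,Iv16}, who lets the receiver choose a new experiment after each report in the Crawford--Sobel setting. \citet{Iv16} obtains full revelation in two periods under conditions on the bias. The idea of first pooling distant states and then separating them is found there and in \citet{GSTW}; see also \citet{Frug}. We choose the pools at random. This removes the need for an ordered state space or for experiments that respond to reports, and it yields a condition that is also necessary. \citet{Kr} obtains strong implementation results when the receiver privately randomizes over information structures. Our receiver holds no such secret.

The proof uses random coding with deletion of bad codewords, a standard method in information theory. It also borrows an idea from cryptography: a party can be made to narrow his options before he knows which of them he would like, as in interactive hashing \citep{NOVY}. Our two-round experiment resembles a split-state non-malleable code \citep{DPW,CG}, in which tampering separately with two shares yields the original message or an unrelated one. We use no results from these papers.

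\section{The Model}

There are finite sets $\Theta$ of states and $A$ of actions, with $|A|\ge2$, and a common prior $\mu_0$ with full support. The sender (he) and the receiver (she) have payoffs $u_S,u_R:A\times\Theta\to[0,1]$. We extend $u_i(a,\cdot)$ linearly to beliefs and to all other vectors in $\mathbb R^\Theta$. The receiver's set of best replies at belief $\mu$ is $A_R(\mu)$.

A \emph{$T$-round experiment} consists of finite signal sets $S_1,\dots,S_T$ and a map from $\Theta$ to $\Delta(S_1\times\dots\times S_T)$. The uninformed sender publicly commits to such an experiment and to finite message sets $M_1,\dots,M_T$. The state and all signals are then drawn. In round $t$ the sender privately sees $s_t$ and sends any message in $M_t$. After round $T$ the receiver acts. Equilibrium means perfect Bayesian equilibrium, and the sender selects among equilibria. The case $T=1$ is the model of \citet{LS}.

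An \emph{outcome} is a distribution $\pi\in\Delta(\Theta\times A)$ with marginal $\mu_0$ on $\Theta$. We write $p$ for its marginal on $A$, $p_{\min}$ for the smallest positive value of $p$, and $\mu_a$ for the distribution of the state conditional on $a\in\supp p$. The outcome is \emph{obedient} if $a\in A_R(\mu_a)$ for all $a\in\supp p$. Distances between outcomes are in total variation. The sender's expected payoff is $U_S(\pi)$, and his \emph{truth premium} is
\[
G(\pi):=\sum_{\theta,a}\pi(\theta,a)\,[u_S(a,\theta)-u_S(a,\mu_0)]=U_S(\pi)-U_S(\mu_0\otimes p).
\]
This is linear in $\pi$. It equals $\mathbb E[u_S(a,\mu_a)-u_S(b,\mu_a)]$ when $a$ and $b$ are independent draws from $p$. The set
\[
F:=\{\pi:\ \pi\text{ is an obedient outcome and }G(\pi)\ge0\}
\]
is a polytope. It contains the babbling outcomes.

The \emph{$N$-issue game} has states $\Theta^N$, prior $\mu_0^{\otimes N}$ and actions $A^N$. Each player's payoff is the average of his or her payoffs on the $N$ issues. An experiment may depend on the whole vector of states. The \emph{average outcome} is the joint distribution of the state and action on a uniformly chosen issue. Let $E_N^T$ be the set of average outcomes of equilibria of $T$-round experiments, and let $W_N^T$ be the supremum of $U_S$ over $E_N^T$. Both increase with $T$, since a round can be left idle.

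\begin{lemma}\label{l:nec}
$E_N^T\subseteq F$ for all $N$ and $T$.
\end{lemma}

\begin{proof}
The receiver can replace $a$ by $b$ on a given issue whenever she would have played $a$ there. So the outcome on each issue is obedient, and so is the average outcome $\pi$. The sender can draw a fictitious state from the prior, draw fictitious signals from the experiment, and apply his equilibrium strategy to them. The action vector keeps its distribution and becomes independent of the true state. This gives him $U_S(\mu_0\otimes p)$, so $G(\pi)\ge0$.
\end{proof}

\section{Deterring Random Lies}\label{s:random}

This section concerns a single arbitrary game. Implementation will be approximate, so the receiver needs some slack.

\begin{definition}
An outcome is \emph{$\eta$-obedient} if $a\in A_R((1-\eta)\mu_a+\eta\nu)$ for every $a\in\supp p$ and every belief $\nu$.
\end{definition}

\begin{theorem}\label{t:main}
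Let $n\ge12$ be an integer. Let $\pi$ be a $(4/n)$-obedient outcome such that, for $a$ and $b$ drawn independently from $p$,
\begin{equation}\label{rare}
\Pr\big[u_S(b,\mu_a)>u_S(a,\mu_a)-12/n\big]\le n^{-9}.
\end{equation}
Put $n_1=n$ and $n_{t+1}=2^{n_t}$, and let $T$ satisfy $n_T\ge4/p_{\min}^2$. Then some $T$-round experiment has an equilibrium whose outcome is within $4/n$ of $\pi$. In this equilibrium every message sequence has positive probability, and the sender strictly prefers to report each signal truthfully as long as he has not lied before.

In particular, two rounds suffice if $n\ge2+2\log_2(1/p_{\min})$.
\end{theorem}

The proof is in the Appendix. To see the idea for two rounds, fill a table with independent draws from $p$. The experiment selects a cell, and the state is distributed according to the posterior that goes with the action in that cell. The sender learns the row first and the column afterwards. The receiver takes the action in the cell that he reports. The table needs a great many rows, so that its cells average approximately to the prior.

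In the second round the sender can move only within his row, which is short. Its other entries are random lies, so in most rows none of them is tempting. We discard the remaining rows.

In the first round he can choose among all the rows, but he does not yet know which entry of his own row is the true one. A false row pays only if it contains tempting lies for many of these entries at once. This takes many independent coincidences. It is so unlikely that it typically happens for no pair of rows, even when the number of rows is exponential in $n$. Each further round gains another exponential.

Lemma~\ref{l:nec} says that a random lie must be unprofitable on average. Theorem~\ref{t:main} says that it is enough for a random lie to be unprofitable with high probability. The two conditions meet whenever payoffs obey a law of large numbers. No independence or separability is needed.

\begin{corollary}\label{c:lln}
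Consider a sequence of games with outcomes $\pi_k$ that are $\eta$-obedient for a fixed $\eta>0$. Suppose that, for independent draws $a,b$ from the action marginal of $\pi_k$, the payoffs $u_S(a,\mu_a)$ and $u_S(b,\mu_a)$ converge in probability to constants $U$ and $U'$. If $U>U'$, there are staged experiments with equilibrium outcomes whose distance from $\pi_k$ tends to zero. If $U<U'$, there are none.
\end{corollary}

\begin{proof}
Let $U>U'$, and fix any $n\ge12$ with $4/n\le\eta$ and $12/n<U-U'$. Then $\pi_k$ is $(4/n)$-obedient, and (\ref{rare}) holds for all large $k$. Theorem~\ref{t:main} applies, and $n$ can be taken arbitrarily large. If $U<U'$, then $G(\pi_k)\to U-U'<0$. Since $G$ is $2$-Lipschitz, Lemma~\ref{l:nec} with $N=1$ gives the conclusion.
\end{proof}

\section{Optimal Information Design}\label{s:optimal}

We now fix a one-issue game and let the number of issues grow. From here on we maintain the following assumption, which \citet{LS} also make.\footnote{For generic $u_R$ it holds once actions that are never best replies have been deleted.}

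\begin{assumption}\label{a:unique}
Each action is the receiver's only best reply at some belief.
\end{assumption}

\begin{theorem}\label{t:many}
Suppose that some obedient outcome has a strictly positive truth premium.
\begin{itemize}
\item[(a)] There is a constant $C$ such that, for all large $N$, every point of $F$ is within $C\sqrt{(\ln N)/N}$ of $E_N^2$. Hence $E_N^T$ converges to $F$ in the Hausdorff distance for every $T\ge2$.
\item[(b)] If $\pi\in F$ and $G(\pi)>0$, there is $c>0$ such that, for all large $N$, the $N$-issue game has a two-round equilibrium whose outcome is within $e^{-cN}$ of $\pi^{\otimes N}$.
\end{itemize}
\end{theorem}

The proof, in the Appendix, rests on a comparison of rates. The probability of a tempting random lie falls exponentially in $N$, while $\log(1/p_{\min})$ grows only about linearly. Part (b) concerns the joint distribution of all states and actions. The equilibrium can be coupled with the committed policy so that, outside an event of exponentially small probability, they agree on \emph{every} issue. Section~\ref{s:positive} shows that for generic payoffs the hypothesis of the theorem fails only when $F$ consists of babbling alone.

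The sender's problem now has a geometric solution. For $\lambda\ge0$ define
\[
\overline v_\lambda(\mu):=\max_{a\in A_R(\mu)}u_S\big(a,\ \mu+\lambda(\mu-\mu_0)\big).
\]
The receiver responds to the posterior $\mu$, but the sender evaluates her response at an exaggerated belief, which may lie outside the simplex. Let $\cav$ denote the concave envelope. By \citet{KG}, the maximum of $U_S$ over obedient outcomes is $\cav\overline v_0(\mu_0)$, the full-commitment payoff.

\begin{proposition}\label{p:value}
Under the hypothesis of Theorem~\ref{t:many}, for every $T\ge2$,
\begin{equation}\label{value}
\lim_{N\to\infty}W_N^T=\max_{\pi\in F}U_S(\pi)=\min_{\lambda\ge0}\ \cav\overline v_\lambda(\mu_0).
\end{equation}
Some maximizer uses at most $|\Theta|+1$ actions. The limit equals the full-commitment payoff if and only if some outcome that is optimal under full commitment has $G\ge0$. If one has $G>0$, convergence is exponentially fast.
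\end{proposition}

\begin{proof}
The first equality and the last two statements follow from Lemma~\ref{l:nec} and Theorem~\ref{t:many}. By linear programming duality, $\max_FU_S$ is the minimum over $\lambda\ge0$ of the maximum of $U_S+\lambda G$ over obedient outcomes. The inner problem is Bayesian persuasion with sender payoff $u_S(a,\theta)+\lambda[u_S(a,\theta)-u_S(a,\mu_0)]$, so its value is $\cav\overline v_\lambda(\mu_0)$.

Finally, fix the posteriors of a maximizer and optimize over their weights. This linear program has $|\Theta|$ equations and one inequality besides nonnegativity. It therefore has a solution with at most $|\Theta|+1$ positive weights.\footnote{This treatment of a side constraint is standard; see \citet{LT} and \citet{DS}.}
\end{proof}

All of the sender's incentive constraints are thus priced by the one number $\lambda$. A simple sufficient condition for $\lambda=0$ comes from the inequality $G(\pi)\ge U_S(\pi)-\max_au_S(a,\mu_0)$. If the sender strictly prefers persuading with commitment to choosing the action himself without information, then two rounds give him the full-commitment payoff up to an exponentially small loss.

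Because Theorem~\ref{t:many} describes outcomes, it also applies when someone else designs the experiment. For example, under its hypothesis the receiver can approach her full-information payoff if and only if some outcome that gives her this payoff has $G\ge0$.

\section{Positive Information Transmission}\label{s:positive}

Suppose that the receiver has a unique best reply $a_0$ at the prior. Let $d(a,\mu):=u_S(a,\mu)-u_S(a_0,\mu)$ be the sender's gain from $a$ over this default, and let
\[
\Gamma:=\max\{d(a,\mu)-d(a,\mu_0):\ a\ne a_0,\ a\in A_R(\mu)\}.
\]
Thus $\Gamma>0$ means that some news which moves the receiver to another action also makes that action more attractive to the sender, relative to the default.

\begin{proposition}\label{p:positive}
\begin{itemize}
\item[(a)] If $\Gamma<0$, the receiver takes $a_0$ on every issue in every equilibrium, for all $N$ and $T$.
\item[(b)] If $\Gamma>0$, the hypothesis of Theorem~\ref{t:many} holds. Moreover, for all large $N$ even a one-round experiment can induce an action other than $a_0$.
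\item[(c)] If $\Gamma>0$, then $\lim_NW_N^2$ exceeds the babbling payoff if and only if for every $\lambda\ge0$ there are a belief $\mu$ and an action $a\in A_R(\mu)$ with $d(a,\mu+\lambda(\mu-\mu_0))>0$.
\end{itemize}
\end{proposition}

\begin{proof}
Posteriors average to the prior, so every outcome satisfies
\[
G(\pi)=\sum_{a\ne a_0}p(a)\,[d(a,\mu_a)-d(a,\mu_0)].
\]

(a) If $\Gamma<0$, every outcome in $F$ has $p(a_0)=1$. Apply Lemma~\ref{l:nec}.

(b) Take $a\in A_R(\mu)$ with $d(a,\mu)>d(a,\mu_0)$. By Assumption~\ref{a:unique} we can perturb $\mu$ so that it has full support and $A_R(\mu)=\{a\}$. Split the prior into $\mu$, with small probability, and a belief close to $\mu_0$. The resulting outcome is obedient and has $G>0$.

For one round, we use a comparative message in the spirit of \citet{CH}. Let $\ell=\mu/\mu_0$, and let the experiment name issue $i$ with probability $\ell(\theta_i)/\sum_j\ell(\theta_j)$. By the law of large numbers, the posterior $\mu'_N$ on the named issue tends to $\mu$. The posterior $\mu''_N$ on each other issue tends to $\mu_0$, because $\mu'_N+(N-1)\mu''_N=N\mu_0$. For large $N$ the receiver takes $a$ on the named issue and $a_0$ elsewhere. Naming a false issue changes the sender's payoff by $[d(a,\mu''_N)-d(a,\mu'_N)]/N<0$.

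(c) Near $\mu_0$, the function $\overline v_\lambda$ agrees with the affine function $\mu\mapsto u_S(a_0,\mu+\lambda(\mu-\mu_0))$. Since $\mu_0$ is interior, $\cav\overline v_\lambda(\mu_0)$ equals the babbling payoff if this affine function lies above $\overline v_\lambda$ everywhere, and exceeds it otherwise. Apply (\ref{value}).
\end{proof}

With two states, identify a belief with the probability of state 1, and let $m_S(a)=u_S(a,1)-u_S(a,0)$ be the marginal incentive of \citet{LS}. Then
\[
d(a,\mu)-d(a,\mu_0)=[m_S(a)-m_S(a_0)]\,(\mu-\mu_0).
\]
So $\Gamma>0$ if and only if some action above the default has a higher marginal incentive than the default, or some action below it has a lower one. Their impossibility result for opposite marginal incentives therefore extends to any number of issues and rounds.

The remaining case $\Gamma=0$ is nongeneric. The maximum defining $\Gamma$ is attained at a vertex $\mu\ne\mu_0$ of one of finitely many polytopes, so $\Gamma=0$ confines $u_S$ to finitely many hyperplanes. Hence $E_N^2$ converges to $F$ for generic payoffs.

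The nongeneric case includes state-independent preferences, and an arbitrarily small concern for the receiver resolves it. Give the sender the payoff $(1-\varepsilon)u_S+\varepsilon u_R$, with $0<\varepsilon<1$. In any obedient outcome with $p(a_0)<1$, the receiver gets at least $u_R(a_0,\mu_0)$, which exceeds $\sum_ap(a)u_R(a,\mu_0)$. So every outcome in $F$ other than babbling has a strictly positive truth premium in the perturbed game, and Theorem~\ref{t:many}(b) applies to it.

\section{Comparison with One Round and Canonical Cheap Talk}\label{s:compare}

The examples in this section are not normalized to $[0,1]$, which is immaterial.

\medskip
\textbf{\emph{One issue.}}
Let $\Theta=A=\{0,1\}$, and let state 1 have probability $1/3$. The receiver wants to match the state, and $u_S(a,\theta)=a(1+\theta)$. The full-commitment outcome gives the sender 1, and a random lie gives him $8/9$. So $W_N^2\to1$.

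With $N=1$ he gets zero for every $T$. In both states he wants the message sequence that maximizes the probability of action 1, so this probability is the same after all sequences on the equilibrium path. The action is then independent of the state, and obedience forces it to be 0.

\medskip
\textbf{\emph{One round.}}
Now let the state of an issue be $(x,y)\in\{0,1\}^2$, with independent coordinates, $\Pr(x=1)=1/2$ and $\Pr(y=1)=1/3$. The action is $(r,z)\in\{0,1\}^2$, and
\[
u_R=\mathbf 1\{r=x\}+\mathbf 1\{z=y\},\qquad u_S=\mathbf 1\{r=x\}+z(2-y).
\]
The players agree about the first decision. The second is a version of the used-car example of \citet{LL}: the sender always wants a sale, and he wants it more when quality $y$ is low.

For an obedient outcome, write $e=\Pr(r\ne x)$, $q=\Pr(z=1)$ and $q_1=\Pr(z=1,y=1)$. Obedience gives $q\le2q_1$, and $q_1\le1/3$. Therefore
\begin{equation}\label{expay}
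U_S=1-e+2q-q_1\le1-e+3q_1\le2-e.
\end{equation}
The full-commitment payoff is 2. It is attained by revealing $x$ and recommending a sale for all high-quality items and half of the low-quality ones. This outcome is not cyclically monotone, since the sender gains by swapping the two sale recommendations for a given $x$. But a random lie gives him only $\frac12+\frac23\cdot\frac53=\frac{29}{18}$, so $G=\frac7{18}>0$.

\begin{proposition}\label{p:sep}
In this example:
\begin{itemize}
\item[(a)] $W_N^2$ converges to $2$ exponentially fast;
\item[(b)] $\sup_NW_N^1<2$;
\item[(c)] a sender who knows the state from the start gets at most $1$, for any number of issues and rounds, even with a mediator.
\end{itemize}
\end{proposition}

The proof is in the Appendix. The truth premium is $1/2$ on the first decision and $-1/9$ on the second. With two rounds, the sender can use the surplus on the first to cover the deficit on the second, because he cannot falsify one without scrambling the other. With one round and accurate information about $x$, he can falsify the second decision and leave the first almost intact.

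\section{Discussion}

\textbf{\emph{Richer protocols.}}
The simulation in Lemma~\ref{l:nec} also works if the experiment reacts to the sender's messages, if the receiver replies, or if messages pass through a mediator who observes neither the state nor the signals. It requires only that the experiment share no secret with the receiver or the mediator. With many issues and generic payoffs, none of these devices improves on two plain messages. In particular, the value (\ref{value}) is at least the mediated value of \citet{Sal} for any number of states, and Proposition~\ref{p:sep} shows that it can be strictly larger. For one issue and one round, \citet{LS} show that the comparison goes the other way when there are two states.

\medskip
\textbf{\emph{Limits of the results.}}
We do not characterize the one-round game with many states, or the exact equilibria when $\Gamma=0$. The sender must start out uninformed, and a babbling equilibrium always exists alongside the one we construct. Our experiments are very large and are obtained by the probabilistic method. Whether small explicit experiments can do the same job is left open.

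\appendix
\section*{Appendix}

\begin{proof}[{\bf Proof of Theorem~\ref{t:main}}]
Put $\eta=4/n\le1/3$ and $K_t=n_t^3$. Since $n_{t+1}\ge2n_t$, we have $\sum_t1/n_t\le2/n$. Inequalities between measures are pointwise.

A \emph{tree of depth $0$} is an action in $\supp p$. A \emph{tree of depth $t\ge1$} is a list $\tau=(\tau_1,\dots,\tau_{K_t})$ of trees of depth $t-1$, called its children. Let $f_\tau\in\Delta(A)$ be the empirical distribution of the actions at the leaves of $\tau$. For trees of equal depth, define
\begin{align*}
V(a)&=u_S(a,\mu_a), & D(b,a)&=u_S(b,\mu_a),\\
V(\tau)&=\frac1{K_t}\sum_kV(\tau_k), & D(w,\tau)&=\frac1{K_t}\sum_k\max_lD(w_l,\tau_k).
\end{align*}
Both functions take values in $[0,1]$. The number $D(w,\tau)$ is the best that the sender can do when his signals run down $\tau$ and his reports must run down $w$.

Every tree of depth $0$ is called \emph{truthful}. A deeper tree $\tau$ is truthful if its children are truthful and
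\begin{equation}\label{truthful}
D(\tau_l,\tau_k)\le V(\tau_k)-2\eta\qquad\text{for all }k\ne l.
\end{equation}

\begin{claim}\label{c:eq}
If there is a truthful tree $\tau$ of depth $T$ with $(1-\eta)f_\tau\le p$, then the conclusion of the theorem holds.
\end{claim}

\begin{proof}[Proof of Claim~\ref{c:eq}]
Define
\[
\nu:=\frac1\eta\sum_{a\in\supp p}[p(a)-(1-\eta)f_\tau(a)]\,\mu_a,\qquad \mu'_a:=(1-\eta)\mu_a+\eta\nu.
\]
The weights in $\nu$ are nonnegative and sum to one, so $\nu$ is a belief. Draw a leaf of $\tau$ uniformly and, if its action is $a$, draw the state from $\mu'_a$. The state has distribution $\sum_af_\tau(a)\mu'_a=\sum_ap(a)\mu_a=\mu_0$. Hence the conditional distribution of the leaf given the state is an experiment. Let $s_t$ be the index of the $t$-th step on the path from the root to the leaf, and let $M_t=S_t$. The receiver takes the action at the reported leaf.

Under truthful reporting, every message sequence has positive probability. The receiver's posterior at a leaf with action $a$ is $\mu'_a$, so $a$ is optimal by $\eta$-obedience. The outcome is $f_\tau(a)\mu'_a(\theta)$. This outcome and $\pi$ both dominate the measure $(1-\eta)f_\tau(a)\mu_a(\theta)$, which has mass $1-\eta$. So they are within $\eta$ of each other.

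Define $V'$ and $D'$ like $V$ and $D$, with $\mu'_a$ in place of $\mu_a$. Given the signals so far, the remaining steps of the path are independent and uniform. By backward induction, $D'(w,v)$ is the sender's optimal continuation payoff when his signals have led to node $v$ and his reports to node $w$. After a lie, let him play an optimal continuation. Induction on depth also gives
\[
D'(w,v)\le(1-\eta)D(w,v)+\eta,\qquad D'(v,v)\ge V'(v)\ge(1-\eta)V(v).
\]
Suppose that he has reported truthfully up to node $v$ and now sees child $k$. By (\ref{truthful}), a report $l\ne k$ yields at most
\[
(1-\eta)\,(V(v_k)-2\eta)+\eta<(1-\eta)V(v_k)\le D'(v_k,v_k),
\]
where the strict inequality uses $\eta\le1/3$. So the truthful report is strictly optimal.
\end{proof}

It remains to construct the tree. Call a distribution $Q$ on trees of a given depth \emph{$(\delta,\varepsilon)$-separating} if every tree in its support is truthful and
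\[
Q\{\tau:\ D(w,\tau)>V(\tau)-\delta\}\le\varepsilon\qquad\text{for every }w\in\supp Q.
\]
Write $f_Q$ for the expectation of $f_\tau$ under $Q$.

\begin{claim}\label{c:amp}
Let $Q$ be a $(\delta,n_t^{-7})$-separating distribution on trees of depth $t-1$, with $2\eta\le\delta\le1$.
\begin{itemize}
\item[(i)] A list of $K_t$ independent draws from $Q$ is a truthful tree with probability at least $1-1/n_t$.
\item[(ii)] Let $Q'$ be the distribution of this tree conditional on being truthful. Then $Q'$ is $(\delta-2/n_t,\ n_{t+1}^{-7})$-separating, and $f_{Q'}\le f_Q/(1-1/n_t)$.
\end{itemize}
\end{claim}

\begin{proof}[Proof of Claim~\ref{c:amp}]
Write $K=K_t$ and $\varepsilon=n_t^{-7}$, so that $K^2\varepsilon=1/n_t$. For each ordered pair $k\ne l$, condition on $\tau_l$. Since $\delta\ge2\eta$, inequality (\ref{truthful}) fails with probability at most $\varepsilon$. A union bound proves (i). It follows that
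\begin{equation}\label{dens}
Q'\le Q^{\otimes K}/(1-1/n_t)\le2\,Q^{\otimes K},
\end{equation}
which gives the bound on $f_{Q'}$.

Now fix $w\in\supp Q'$. Each child $w_l$ lies in $\supp Q$. Draw $\tau$ from $Q^{\otimes K}$, and call $k$ \emph{exposed} if $\max_lD(w_l,\tau_k)>V(\tau_k)-\delta$. These $K$ events are independent, and each has probability at most $K\varepsilon$. Put $j=n_t^2$. The probability that at least $j$ indices are exposed is at most
\[
\binom Kj(K\varepsilon)^j\le(K^2\varepsilon)^j\le2^{-j}.
\]
By (\ref{dens}), its probability under $Q'$ is at most $2^{1-n_t^2}\le2^{-7n_t}=n_{t+1}^{-7}$, where we use $n_t\ge12$.

Outside this event, the fraction $\phi$ of exposed indices is less than $j/K=1/n_t$. An exposed index contributes at most $1$ to the average that defines $D(w,\tau)-V(\tau)$, and any other index contributes at most $-\delta$. Hence
\[
D(w,\tau)-V(\tau)\le\phi-(1-\phi)\delta\le-\delta+2/n_t.\qedhere
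\]
\end{proof}

We start the recursion as follows. Let $B$ be the set of $b\in\supp p$ such that
\[
p\{a:\ D(b,a)>V(a)-12/n\}\le n^{-7}/2.
\]
By (\ref{rare}) and Markov's inequality, $p(B)\ge1-2/n^2\ge1-1/n$. Let $Q_0$ be $p$ conditioned on $B$. Then $Q_0\le p/(1-1/n)\le2p$, so $Q_0$ is $(12/n,\ n_1^{-7})$-separating.

Apply Claim~\ref{c:amp}(ii) for $t=1,\dots,T-1$. The margin $\delta$ never falls below $12/n-4/n=2\eta$. We obtain a $(2\eta,\ n_T^{-7})$-separating distribution $Q$ on trees of depth $T-1$ with
\[
f_Q\le\frac{p}{(1-1/n)\prod_{t<T}(1-1/n_t)}\le\frac p{1-3/n}\le2p.
\]

Finally, let $\tau$ be a list of $K_T$ independent draws from $Q$. By Claim~\ref{c:amp}(i), it is truthful with probability at least $11/12$. For $a\in\supp p$, the number $f_\tau(a)$ is an average of $K_T$ independent variables in $[0,1]$ with mean $f_Q(a)\le2p(a)$. Its variance is at most $2p(a)/K_T$. By Chebyshev's inequality and $n\le n_T$,
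\[
\Pr[f_\tau(a)>f_Q(a)+p(a)/n]\le\frac{2n^2}{K_T\,p(a)}\le\frac2{n_T\,p_{\min}}.
\]
There are at most $1/p_{\min}$ such actions, so the probability that this happens for any of them is at most $2/(n_Tp_{\min}^2)\le1/2$. Hence some truthful tree $\tau$ of depth $T$ satisfies
\[
f_\tau\le\Big(\frac1{1-3/n}+\frac1n\Big)p\le\frac p{1-4/n}.
\]
Claim~\ref{c:eq} completes the proof.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t:many}}]
We first construct an outcome with slack in every constraint. For each $a$, pick a belief $\mu^a$ at which $a$ is the unique best reply. Because $\mu_0$ has full support, for small $\beta>0$ we can split it into the beliefs $\mu^a$, each with probability $\beta$, and one residual belief. Recommend $a$ at $\mu^a$ and any best reply at the residual belief. All obedience constraints of this outcome are strict. Mix it, with a small weight, with an obedient outcome that has $G>0$. This gives an outcome $\pi^+$ and constants $\gamma,\kappa\in(0,1]$ with $G(\pi^+)=\gamma$ and
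\[
\sum_\theta\pi^+(\theta,a)\,[u_R(a,\theta)-u_R(b,\theta)]\ge\kappa\qquad\text{for all }a\ne b.
\]

Fix $\pi\in F$ and $\rho\in(0,1]$, and put $\pi_\rho=(1-\rho)\pi+\rho\pi^+$. Under $\pi_\rho$, every action has probability at least $\rho\kappa$. At its own posterior, every action is better for the receiver than any other by at least $\rho\kappa$. So $\pi_\rho$ is $\eta$-obedient for all $\eta\le\rho\kappa/2$. The same is true of $\pi_\rho^{\otimes N}$ in the $N$-issue game, because the receiver's best reply on an issue depends only on her marginal belief about that issue.

Let $g$ satisfy $0<g\le G(\pi_\rho)$. For independent draws $a,b$ from the action marginal of $\pi_\rho^{\otimes N}$, the difference $u_S(b,\mu_a)-u_S(a,\mu_a)$ is an average of $N$ independent variables in $[-1,1]$, with mean at most $-g$. By the inequality of \citet{Hoe}, such an average exceeds its mean by $t$ with probability at most $e^{-Nt^2/2}$. So the difference exceeds $-g/2$ with probability at most $e^{-Ng^2/8}$. Theorem~\ref{t:main} therefore applies to $\pi_\rho^{\otimes N}$ with $T=2$ for any integer $n$ such that
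\begin{equation}\label{window}
\max\Big\{12,\ \frac8{\rho\kappa},\ \frac{24}g,\ 2+2N\log_2\frac1{\rho\kappa}\Big\}\le n\le e^{Ng^2/72}.
\end{equation}

For part (a), take $g=12\sqrt{(\ln N)/N}$, $\rho=g/\gamma$ and $n=N^2$. Then $G(\pi_\rho)\ge\rho\gamma=g$ and $e^{Ng^2/72}=N^2$. For all $N$ above a threshold that does not depend on $\pi$, we have $\rho\le1$ and (\ref{window}) holds. The average outcome of the resulting equilibrium is within $4/N^2$ of $\pi_\rho$, and so within $\rho+4/N^2$ of $\pi$. Convergence follows from $E_N^2\subseteq E_N^T\subseteq F$.

For part (b), take $g=\min\{G(\pi),\gamma\}$, $n=\lfloor e^{Ng^2/72}\rfloor$ and $\rho=8/(\kappa n)$. The last term in the maximum in (\ref{window}) is $O(N^2)$, so for large $N$ we again have $\rho\le1$ and (\ref{window}) holds. The equilibrium outcome is within $4/n$ of $\pi_\rho^{\otimes N}$, which is within $N\rho$ of $\pi^{\otimes N}$. The total distance is at most $e^{-cN}$ for any $c<g^2/72$ and all large $N$.
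\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{p:sep}}]
Part (a) follows from Proposition~\ref{p:value}. For the other parts, let $e,q,q_1$ refer to the average outcome of an equilibrium, and let $x,y,r,z$ denote vectors in $\{0,1\}^N$. An \emph{error rate} is the expected fraction of issues on which two vectors differ.

For (c), let the informed sender draw a fresh $\tilde y$ from the prior and behave as if the state were $(x,\tilde y)$. This preserves $e$ and $q$, and it makes $z$ independent of $y$. His payoff is $1-e+2q-q/3$. Comparison with (\ref{expay}) gives $q_1\le q/3$. Together with $q\le2q_1$, this forces $q=0$, so his equilibrium payoff is at most 1.

For (b), take a one-round equilibrium with $e\le1/4$, and consider the following deviation. On seeing his signal, the sender draws $\tilde x$ from his posterior about $x$, and draws $\tilde y$ independently from the prior. He simulates the experiment at $(\tilde x,\tilde y)$ and applies his equilibrium strategy to the simulated signal. Let $(\tilde r,\tilde z)$ be the resulting action. Since $(\tilde x,\tilde y)$ has the prior distribution, $(\tilde x,\tilde y,\tilde r,\tilde z)$ has the equilibrium distribution. In particular, the error rate between $\tilde r$ and $\tilde x$ is $e$, and the expected fraction of sales is $q$.

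Let $r$ be the first component of the action that equilibrium play would have produced from the true signal, using independent randomization. Then $(\tilde x,r)$ and $(x,r)$ have the same distribution. Hence the error rate between $\tilde x$ and $x$ is at most $2e$, and the error rate between $\tilde r$ and $x$ is at most $3e$.

Next we bound the dependence between $\tilde z$ and $y$. Write $I$ for mutual information, $H$ for entropy and $h$ for the binary entropy function, all in nats. Then
\[
\sum_iI(y_i;\tilde z_i)\le I(y;\tilde z)\le I(y;\tilde x)\le I(y;\tilde x\mid x)\le H(\tilde x\mid x)\le Nh(2e).
\]
The first inequality holds because the $y_i$ are independent. The second holds because $\tilde z$ is generated from $\tilde x$ and independent randomness. The third holds because $x$ and $y$ are independent. The last follows from subadditivity of entropy and the fact that $h$ is concave and increases on $[0,1/2]$. Pinsker's and Jensen's inequalities now give
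\[
\frac1N\sum_i\Pr(\tilde z_i=1,\ y_i=1)\le\frac q3+\sqrt{h(2e)/2}.
\]

The deviation therefore yields at least $1-3e+2q-q/3-\sqrt{h(2e)/2}$. Since it is not profitable,
\[
q_1-q/3\le\varphi(e):=2e+\sqrt{h(2e)/2}.
\]
With $q\le2q_1$, this gives $q_1\le3\varphi(e)$. By (\ref{expay}), $U_S\le1+9\varphi(e)$.

The function $\varphi$ is continuous and increasing on $[0,1/4]$, with $\varphi(0)=0$. Choose $e_0\in(0,1/4]$ with $9\varphi(e_0)\le1/2$. An equilibrium with $e\le e_0$ gives the sender at most $3/2$. By (\ref{expay}), any other equilibrium gives him at most $2-e_0$. Neither bound depends on $N$.
\end{proof}

\end{document}
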